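\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\HH}{\mathfrak H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sq}{\mathsf q}
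\newcommand{\st}{\mathsf t}
\newcommand{\spp}{\mathsf p}
\newcommand{\se}{\mathsf e}
\newcommand{\ri}{\mathrm i}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Coset algebras from deformed $W$-algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a conjecture of \cite{BBT}, deformed $W$-algebras of type $A$ turn into coset algebras when $q$ and $t$ approach a root of unity. We prove this for generic central charge and roots of unity of any order. We also prove a stronger statement in all simply laced types: to all orders of the expansion at the root of unity, the completed deformed $W$-algebra is conjugate to the coset algebra.
\end{abstract}

\section{Introduction}

The deformed Virasoro algebra \cite{SKAO} and the deformed $W$-algebras \cite{FF,AKOS,FR} depend on two parameters $q,t$. The ordinary $W$-algebras are recovered as $q,t\to1$, and the AGT correspondence predicts other limits. Instanton counting on $\CC^2/\ZZ_l$ is related to a coset algebra \cite{BF,NT}, and on the gauge theory side this orbifold is obtained by sending $q,t$ to a root of unity of order $l$.

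This led Belavin, Bershtein and Tarnopolsky \cite{BBT} to conjecture that the coset algebra is the root of unity limit of the deformed one. They state the conjecture for the quantum toroidal $\mathfrak{gl}_1$ algebra, which at level $N$ differs from $\cW_{q,t}(\mathfrak{sl}_N)$ by a Heisenberg factor. Itoyama, Oota and Yoshioka \cite{IOY1,IOY2} found parafermions in the limit of the screening currents and matched the central charge. For $\mathfrak{sl}_2$ and $l=2$, Bershtein and Vargulevich \cite{BV} showed that the first two terms in the expansion of the generating current give a free fermion and the $\mathcal N=1$ supercurrent. They applied this to singular vectors, and pointed to the limit of the algebra itself, for a general root of unity, as the main question.

In this paper we answer that question. Let $\g$ be simply laced with Coxeter number $h$, and let $q=\zeta e^{\hbar}$, $t=\zeta e^{\gamma\hbar}$, where $\zeta=e^{2\pi\ri/l}$. The relevant algebra is
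\[
\cC=\frac{\widehat\g_k\oplus(\widehat\g_1)^{\oplus l}}{\widehat\g_{k+l}},\qquad k+h=\frac{l}{\gamma-1},
\]
together with its parafermionic fields. It acts in the sector twisted by the cyclic permutation of the $l$ copies of $\widehat\g_1$. We show that $\cC$ describes not only the leading term but the whole $\hbar$ expansion. Namely, a single operator $\cU=1+O(\hbar)$ conjugates the fields of $\cC$ onto the fields commuting with the deformed screening operators (Theorem~\ref{Th:main}). For $\g\ne E_8$ we show in addition that every field of $\cC$ is a limit of combinations of products of the standard generating currents (Theorem~\ref{Th:limit}). For $\g=\mathfrak{sl}_N$ this is the conjecture of \cite{BBT} in its $W$-algebra form.

The idea is to use both families of screening operators at once. They commute with each other, and at $q=t$ they become the Chevalley generators of $\g$. Complete reducibility for $\g$ then forces every deformation of such a pair of families to be trivial. We work with formal $\hbar$ and transcendental $\gamma$, and make no claim about convergence or about special central charges.

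The rigidity argument is modelled on the standard use of Whitehead's lemmas for $U_\hbar(\g)$. Homomorphisms into completions in a similar spirit were constructed for quantum loop algebras and Yangians in \cite{GTL}, and for quantum toroidal algebras of type $A$ at roots of unity in \cite{BT}. Our bosonization of $\cC$ follows the method used for $l=1$ in \cite{ACL}. The twisted fields are a version of those in \cite{BDM}.

The plan is as follows. Section~\ref{sec:W} recalls the deformed $W$-algebra. In Section~\ref{sec:coset} we define the coset algebra, and in Section~\ref{sec:bos} we bosonize it. In Section~\ref{sec:exp} we expand the screening operators at the root of unity and prove their rigidity. The main theorems are stated in Section~\ref{sec:main}, where the first of them is proved. The second is proved in Section~\ref{sec:currents}.

\section{Deformed $W$-algebra}\label{sec:W}

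In this section we recall the definitions of \cite{FR,KP}, with the Heisenberg modes normalized in a way suited to the limit.

Let $\g$ have rank $r$, Cartan subalgebra $\h\cong\h^*$ and Weyl group $W$. We denote by $\alpha_i,\omega_i$ the simple roots and fundamental weights, with $(\alpha_i,\alpha_i)=2$, and by $Q\subset P$ the root and weight lattices. Fix $l\ge1$ and put
\begin{equation}
q=\zeta e^\hbar,\qquad t=\zeta e^{\gamma\hbar},\qquad p=t/q,\qquad \zeta=e^{2\pi\ri/l},\qquad\gamma=\beta^2 .
\end{equation}
The number $\beta$ is transcendental, except where we explicitly specialize to $\beta=1$.

Let $R=\CC[\sigma]/(\sigma^l-1)$, $\se=\frac1l\sum_a\sigma^a$ and $\HH=\h\otimes R$. For $\lambda=\sum_{a=0}^{l-1}\lambda_a\sigma^a\in\HH$ we write
\[
|\lambda|=\sum_a\lambda_a,\qquad(\lambda,\lambda')=\sum_a(\lambda_a,\lambda'_a).
\]
A \emph{symbol} is a series $A=\sum_{n\ge0}A^{(n)}\xi^n$ with coefficients in $\HH$. For $n\geq1$ the coefficients will be either multiples of $\hbar^n$ or formal variables. One should think of $\sigma$ as the shift $z\mapsto\zeta z$ and of $\xi$ as $z\partial_z$. We denote by $A[n]$ the value of $A$ at $\sigma=\zeta^n$, $\xi=n$.

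Let $\cF$ be the Fock space for the relations $[b_n(x),b_m(y)]=n(x,y)\delta_{n+m,0}$, where $x,y\in\h$ and $n,m\neq0$. Put
\begin{equation}
E(A,z)=\exp\Big(\sum_{n>0}\frac{z^n}{n}b_{-n}(A[n])\Big)\exp\Big(-\sum_{n>0}\frac{z^{-n}}{n}b_{n}(A[-n])\Big).
\end{equation}
Introduce the following elements of $R[[\hbar\xi]]$:
\begin{equation}\label{eq:rho}
\sq=\sigma e^{\hbar\xi},\quad\st=\sigma e^{\gamma\hbar\xi},\quad\spp=e^{(\gamma-1)\hbar\xi},\qquad
\rho=\Big(\spp^{-1/2}\,\frac{\st-1}{\sq-1}\Big)^{1/2}.
\end{equation}
The square root is fixed by its constant term $\rho_0=1+(\beta-1)\se$. The series $\rho$ is invariant under $(\sigma,\xi)\mapsto(\sigma^{-1},-\xi)$.

The deformed Cartan matrix has entries $C_{ii}(\spp)=\spp^{1/2}+\spp^{-1/2}$ and $C_{ij}(\spp)=(\alpha_i,\alpha_j)$ for $i\ne j$. Let $K=1+O(\hbar^2)$ be the self-adjoint operator on $\h$ with $(K\alpha_i,\alpha_j)=C_{ij}(\spp)$. Put $\hat\alpha_i=K^{1/2}\alpha_i$ and $\hat\omega_i=K^{-1/2}\omega_i$. The basic symbols are
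\begin{equation}
\mathsf y_i=(\sq-1)\rho\,\hat\omega_i,\qquad \mathsf s_i^\pm=\pm\rho^{\pm1}\hat\alpha_i .
\end{equation}

The Fock module $\cF_u=\cF[[\hbar]]$ is labelled by a highest weight
\begin{equation}
u^\mu=\zeta^{(\mu,\nu)}e^{\beta\hbar(\mu,\varpi)},\qquad\nu\in P,\quad\varpi\in\h .
\end{equation}
The class of $\nu$ in $P/Q$ is arbitrary and is fixed throughout. On $\cF_u$ we have the fields $Y_i(z)=u^{\omega_i}E(\mathsf y_i,z)$. The screening operators are
\begin{equation}\label{eq:scr}
\cS_i^\pm=\oint z^mE(\mathsf s_i^\pm,z)\frac{dz}{2\pi\ri z},\qquad m\in\ZZ .
\end{equation}
The operator $\cS_i^+$ is defined when $u^{\alpha_i}=q^mt^{-1}$, and it shifts $(\nu,\varpi)$ by $(\alpha_i,\beta\alpha_i)$. The operator $\cS_i^-$ is defined when $u^{\alpha_i}=qt^{-m}$, and it shifts $(\nu,\varpi)$ by $(-\alpha_i,-\beta^{-1}\alpha_i)$.

\begin{define}
Consider finite $\CC((\hbar))$-linear combinations of normally ordered products of the fields $Y_i(\zeta^ae^{\hbar x}z)^{\pm1}$, $x\in\CC$, and their derivatives. The \emph{deformed $W$-algebra} $\cW_{q,t}(\g)$ is the space of such combinations which commute with all $\cS_i^\pm$.
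\end{define}

For a minuscule weight $\omega=\omega_i$ there is a current
\begin{equation}
T_\omega(z)=\sum_{\mu\in W\omega}u^\mu E(\mathsf m_\mu,z),\qquad
\mathsf m_\mu=(\sq-1)\rho\,\hat\mu,\qquad\hat\mu=\sum_j(\mu,\alpha_j)\spp^{-n_j(\mu)}\hat\omega_j .
\end{equation}
Its terms are the monomials of the $q$-character of the minuscule module \cite{FM}. That is, $\hat\omega=\hat\omega_i$, and the numbers $n_j(\mu)\in\frac12\ZZ$ are determined by
\begin{equation}\label{eq:rule}
\widehat{\mu-\alpha_j}=\hat\mu-\spp^{-n_j(\mu)-1/2}\hat\alpha_j\qquad\text{if }(\mu,\alpha_j)=1 .
\end{equation}
The contractions of $E(\mathsf s_j^+,z)$ and $E(\mathsf s_j^-,z)$ with $E(\mathsf y_j,w)$ are
\[
\frac{z-p^{-1/2}tw}{z-p^{-1/2}w}\qquad\text{and}\qquad\frac{z-w}{z-qw},
\]
and their contractions with the other $E(\mathsf y_i,w)$ are trivial. In the commutator with $\cS_j^\pm$ the residues for $\mu$ and $\mu-\alpha_j$ cancel, so $T_\omega\in\cW_{q,t}(\g)$. For $\mathfrak{sl}_2$ this is the $q$-Virasoro current. For $\mathfrak{sl}_N$ these are the generators of \cite{FF,AKOS}.

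Divide the product $T_{\omega^{(1)}}(z_1)\cdots T_{\omega^{(n)}}(z_n)$ by the contraction of its highest terms. By \eqref{eq:rho} and \eqref{eq:rule}, the result is a sum of normally ordered products with coefficients rational in the $z_i$. Its value at $z_i=\zeta^{a_i}e^{\hbar x_i}z$, for generic $x_i\in\CC$, will be called a \emph{fused product}. Fused products belong to $\cW_{q,t}(\g)$.

\section{Coset algebra}\label{sec:coset}

Let $\pi_\lambda$, $\lambda\in\HH$, be the Fock module over the Heisenberg vertex algebra of $\HH$ with highest vector $e^\lambda$. Let $\epsilon_Q$ be a bimultiplicative cocycle defining the lattice vertex algebra $V_Q$. For $\lambda,\lambda'\in P^l\subset\HH$ with $|\lambda|,|\lambda'|\in Q$ put
\begin{equation}
\epsilon(\lambda,\lambda')=\epsilon_Q(|\lambda|,|\lambda'|)\exp\Big(\frac{\pi\ri}2\sum_{a,b}\sgn(a-b)(\lambda_a,\lambda'_b)\Big).
\end{equation}
If $\lambda\in Q^l$, then $\epsilon(\lambda,\lambda')/\epsilon(\lambda',\lambda)=(-1)^{(\lambda,\lambda')}$. Hence $\epsilon$ defines a lattice vertex algebra and a module over it,
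\[
L=\bigoplus_{\lambda\in Q^l}\pi_\lambda\cong V_Q^{\otimes l},\qquad L_P=\bigoplus_{\lambda\in P^l,\ |\lambda|\in Q}\pi_\lambda .
\]
The cyclic permutation of the tensor factors of $L$ acts by
\begin{equation}\label{eq:sigma}
\sigma e^\lambda=(-1)^{(\lambda_{l-1},|\lambda|)}e^{\sigma\lambda}.
\end{equation}
The vectors $e_i=\sum_ae^{\alpha_i\sigma^a}$ and $f_i=\sum_ae^{-\alpha_i\sigma^a}$ generate the diagonal $\widehat\g$ of level $l$. Up to the sign of $f_i$, their zero modes are Chevalley generators of $\g$. We say \emph{degree} for conformal weight and \emph{weight} for $\h$-weight.

\begin{define}
Let $V^k$ be the vacuum module of $\widehat\g$, where $\kappa:=k+h=l/(\gamma-1)$. The \emph{coset algebra} $\cC$ and its module $\cC_P$ are the spaces of vectors in $V^k\otimes L$ and $V^k\otimes L_P$ annihilated by the nonnegative modes of the diagonal $\widehat\g$.
\end{define}

The central charge of $\cC$ equals $lr-\frac{h\dim\g}{l}(\beta-\beta^{-1})^2$. The module $\cC_P$ contains $\cC$, and its other summands consist of parafermionic fields, in general of fractional degree.

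\begin{lemma}\label{Lem:char}
As graded vector spaces, $\cC_P\cong L_P^\g$.
\end{lemma}
\begin{proof}
Since $k$ is irrational, $V^k$ is irreducible and therefore self-dual. So, as a module over the nonnegative modes $\g[x]$, it is the graded dual of the module induced from the trivial representation of $\g$. Now apply Frobenius reciprocity.
\end{proof}

\section{Bosonization}\label{sec:bos}

For $\mu^+,\mu^-\in\{0,\alpha_1,\dots,\alpha_r\}$ define the \emph{sector}
\begin{equation}
\Pi^{\mu^+,\mu^-}=\bigoplus_{\lambda\in Q^l,\ |\lambda|=\mu^+-\mu^-}\pi_{\tilde\lambda},\qquad
\tilde\lambda=\lambda+\big((\beta-1)\mu^+-(\beta^{-1}-1)\mu^-\big)\se .
\end{equation}
Define $\Pi_P^{\mu^+,\mu^-}$ in the same way with $\lambda\in P^l$, and put $\Pi=\Pi^{0,0}$, $\Pi_P=\Pi_P^{0,0}$. As a graded vector space, a sector is identified with the subspace of weight $\mu^+-\mu^-$ in $L$ or $L_P$.

Let $\VV$ and $\VV_P$ be the direct sums of the sectors. We declare the product of two sectors to be zero if both have $\mu^+\ne0$ or both have $\mu^-\ne0$. In all other cases $(\tilde\lambda,\tilde\lambda')=(\lambda,\lambda')$, and we use the lattice vertex operators with cocycle $\epsilon(\lambda,\lambda')$. Then $\VV$ is a graded vertex algebra with the automorphism \eqref{eq:sigma}, and $\VV_P$ is a module over it. The structure constants are Laurent polynomials in $\beta$ with algebraic coefficients. We denote the translation operator by $\partial$ and write $\equiv$ for equality modulo its image.

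The undeformed screening currents are the vectors of degree one
\begin{equation}
s_i^+=\sum_ae^{\rho_0\alpha_i\sigma^a}\in\Pi^{\alpha_i,0},\qquad s_i^-=\sum_ae^{-\rho_0^{-1}\alpha_i\sigma^a}\in\Pi^{0,\alpha_i}.
\end{equation}
Put $D_i^\pm=(s_i^\pm)_{(0)}$. At $\beta=1$ these operators are the zero modes of $e_i$ and $f_i$.

For $i\ne j$ we have $D_j^+s_i^-=0$, since the operator product is regular. For $i=j$ the vector $D_i^+s_i^-$ is a multiple of $(\alpha_i\se)_{(-1)}e^{(\beta-\beta^{-1})\alpha_i\se}$, which is a derivative if $\gamma\ne1$. Hence $[D_j^+,D_i^-]=0$ for $\gamma\neq1$, and by continuity for all $\beta$. We obtain a complex
\begin{equation}\label{eq:complex}
\Pi_P\longrightarrow\bigoplus_j\Pi_P^{\alpha_j,0}\oplus\bigoplus_i\Pi_P^{0,\alpha_i}\longrightarrow\bigoplus_{i,j}\Pi_P^{\alpha_j,\alpha_i}
\end{equation}
with the maps $v\mapsto(D_j^+v,D_i^-v)$ and $(x_j^+,x_i^-)\mapsto(D_j^+x_i^--D_i^-x_j^+)$.

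\begin{lemma}\label{Lem:Whitehead}
Let $M$ be a finite-dimensional $\g$-module. Suppose that vectors $x_i^\pm\in M$ of weights $\pm\alpha_i$ satisfy $e_jx_i^-=f_ix_j^+$ for all $i,j$. Then $x_i^+=e_iv$ and $x_i^-=f_iv$ for some $v\in M$ of weight zero.
\end{lemma}
\begin{proof}
Extend the operators to $M\oplus\CC w$ by $e_iw=x_i^+$, $f_iw=x_i^-$, $\h w=0$. All Chevalley relations hold, except possibly the Serre relations. In finite dimension these follow from the others, by the representation theory of $\mathfrak{sl}_2$. So $M\oplus\CC w$ is a $\g$-module. By complete reducibility it contains an invariant vector $w-v$ with $v\in M$.
\end{proof}

\begin{proposition}\label{Prop:exact}
\begin{enumerate}
\item[(a)] The joint kernel of the $D_i^+$ on $\Pi_P$ is annihilated by the $D_i^-$ and has the same character as $L_P^\g$.
\item[(b)] Let $x_i^+\in\Pi^{\alpha_i,0}$, $x_i^-\in\Pi^{0,\alpha_i}$ have degree $n\ge2$, and let $D_j^+x_i^-\equiv D_i^-x_j^+$ for all $i,j$. Then $x_i^\pm\equiv D_i^\pm v$ for some $v\in\Pi$ of degree $n$.
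\end{enumerate}
\end{proposition}
\begin{proof}
In each degree, \eqref{eq:complex} is a complex of finite free modules over the local ring of $\overline{\mathbb Q}[\beta]$ at $\beta=1$. At $\beta=1$ it is exact in the middle by Lemma~\ref{Lem:Whitehead}. Ranks cannot decrease at the generic point, and the sum of the two ranks is at most the dimension of the middle term. So both ranks are unchanged for transcendental $\beta$. Thus the joint kernel of all $D_i^\pm$ has the character of $L_P^\g$.

The joint kernel of the $D_i^+$ alone is at most as large as at $\beta=1$. There it consists of highest vectors of weight zero, so it is again $L_P^\g$. This proves (a).

For (b), note that at $\beta=1$ the operator $\partial$ is injective in degree $n-1\ge1$. So the quotients of the sectors of $\VV$ by the image of $\partial$ are free in degree $n$ over the same local ring. Repeat the argument for the quotient complex, applying Lemma~\ref{Lem:Whitehead} to the degree $n$ part of $L/\partial L$.
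\end{proof}

\begin{theorem}\label{Th:bos}
There is an embedding $\cC\to\Pi$ of vertex algebras and a compatible embedding $\cC_P\to\Pi_P$. Their images are the joint kernels of the $D_i^\pm$.
\end{theorem}
\begin{proof}
We use the Wakimoto realization \cite[Ch.~6, 7]{F}. Let $\cM$ be the Weyl vertex algebra with generators $a_\alpha,a^*_\alpha$, $\alpha>0$, where the $a^*_\alpha$ are exponential coordinates on the group $N=\exp\n$. It contains commuting currents $e^L$ and $e^R$, $e\in\n$, given by the left and right vector fields. There is an embedding $V^k\to\cM\otimes\pi$, where $\pi$ is the Heisenberg algebra of $\h$ of level $\kappa$. It sends $e\in\n$ to $e^L$, and $y\in\h$ to $y^\cM+y^\pi$, where $y^\cM=-\sum_\alpha(\alpha,y){:}a^*_\alpha a_\alpha{:}$. Its image is annihilated by the residues of $e_i^R(x)\Gamma_i(x)$, where $\Gamma_i$ is the vertex operator of $\pi$ of charge $-\alpha_i$.

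Let $e_\alpha\in L$ be the diagonal currents. The zero mode of $\sum_\alpha a^*_\alpha e_\alpha$ is a locally nilpotent derivation of $\cM\otimes L$, and it acts locally nilpotently on $\cM\otimes L_P$. Let $\Psi$ be the exponential of minus this zero mode. On vectors linear in the $a_\alpha$ and $e_\alpha$ it acts by the same formulas as the transformation $F(g)\mapsto g^{-1}F(g)$ of vector-valued functions on $N$. So, with the appropriate sign of $e^R$,
\[
\Psi(e^L+e)=e^L,\qquad\Psi(e^R)=e^R+e .
\]
Moreover $\Psi$ fixes the diagonal Cartan currents, since their nonnegative modes kill $\sum_\alpha a^*_\alpha e_\alpha$.

As a space, $\cM$ is the tensor product of the functions on the jet group of $N$ and the algebra $V(\n)$ generated by the $e^R$. Therefore the commutant of the $e^L$ is $V(\n)$. So for $v\in\cC_P$ we have
\[
\Psi(v)=\sum_\mu w_\mu\in V(\n)\otimes\pi\otimes L_P ,
\]
where $w_\mu$ has weight $\mu$ in the first factor and $-\mu$ in the last one, and $\mu$ is a sum of positive roots. This vector is annihilated by the residues of $(e_i^R+e_i)\Gamma_i$. Hence, if $\mu$ is minimal with $w_\mu\ne0$, then $w_\mu$ is annihilated by the residues of $e_i\Gamma_i$.

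Divide the modes of $\pi$ by $\sqrt\kappa$. Then these residues are polynomial in $\kappa^{-1/2}$ and tend to the zero modes of $e_i$ as $\kappa\to\infty$. There are no highest vectors of weight $-\mu$ in $L_P$ if $\mu\ne0$. Since $\kappa$ is transcendental, the minimal $\mu$ is zero. Thus the map $v\mapsto w_0$ is injective. It respects products, being induced by the augmentation $V(\n)\to\CC$.

The vector $w_0$ lies in the commutant of the total Cartan current in $\pi\otimes L_P$. This current also commutes with $e_i\Gamma_i$. The momenta of the summands of the $e_i\Gamma_i$ have Gram matrix
\[
(\alpha_i,\alpha_j)\big(\delta_{ab}+\kappa^{-1}\big)=(\rho_0\alpha_i\sigma^a,\rho_0\alpha_j\sigma^b),
\]
because $\kappa^{-1}=(\gamma-1)/l$. So the commutant is identified with $\Pi_P$, and $e_i\Gamma_i$ with $s_i^+$. We have embedded $\cC_P$ in the joint kernel of the $D_i^+$. The two spaces have equal characters by Lemma~\ref{Lem:char} and Proposition~\ref{Prop:exact}(a). The embedding preserves classes in $P^l/Q^l$, which gives the statement for $\cC$.
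\end{proof}

From now on we regard $\cC_P$ as a subspace of $\Pi_P$.

\section{Expansion at a root of unity}\label{sec:exp}

In this section we represent the deformed screening currents by vectors in $\VV[[\hbar]]$ and show that the deformation is trivial.

For a symbol $A$ with $A^{(0)}=\tilde\lambda$ define the coherent state
\[
\ket A=\exp\Big(\sum_{n\ge1}(n-1)!\,A^{(n)}_{(-n)}\Big)e^{\tilde\lambda}.
\]
If the $A^{(n)}$ are formal variables, this is a generating series for a basis of $\pi_{\tilde\lambda}$. We have $e^{x\partial}\ket A=\ket{e^{x\xi}A}$. For $B^{(0)}=\tilde\lambda'$ the Wick theorem gives
\begin{equation}\label{eq:OPE}
Y(\ket A,x)\ket B=\epsilon(\lambda,\lambda')\exp\big(\langle A,B\rangle(\partial_x)\log x\big)\,\ket{e^{x\xi}A+B},
\end{equation}
where $\langle A,B\rangle(\xi)=(A(\xi),B(-\xi))$. If $\langle A,B\rangle=\sum_cm_ce^{c\hbar\xi}$, then the exponential equals $\prod_c(x+c\hbar)^{m_c}$, expanded in $\hbar$.

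\subsection{Rigidity}

Put $\hat s_i^\pm=\sum_a\ket{\sigma^a\mathsf s_i^\pm}$. These vectors are $\sigma$-invariant. We have $\hat s_i^\pm=s_i^\pm+O(\hbar)$, and the coefficient of $\hbar^n$ has degree $n+1$.

\begin{lemma}\label{Lem:commute}
For all $i,j$ we have $(\hat s_j^+)_{(0)}\hat s_i^-\equiv0$.
\end{lemma}
\begin{proof}
We have $\langle\sigma^a\mathsf s_j^+,\sigma^b\mathsf s_i^-\rangle=-\delta_{ab}C_{ij}(\spp)$. So \eqref{eq:OPE} has no poles unless $i=j$ and $a=b$. In that case the scalar factor is $\pm(x^2-c^2)^{-1}$, where $c=(\gamma-1)\hbar/2$ and the sign does not depend on $a$. The residue is
\[
\pm\frac1{2c}\Big(\ket{\sigma^a(\spp^{1/2}\rho-\rho^{-1})\hat\alpha_i}-\ket{\sigma^a(\spp^{-1/2}\rho-\rho^{-1})\hat\alpha_i}\Big).
\]
Put $G=(\spp^{-1/2}\rho-\rho^{-1})\hat\alpha_i$. By \eqref{eq:rho},
\[
G=\rho^{-1}\frac{1-\spp^{-1}}{\sq-1}\hat\alpha_i,\qquad(\spp^{1/2}\rho-\rho^{-1})\hat\alpha_i=\st\,G .
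\]
The sum over $a$ is therefore $\pm(2c)^{-1}(e^{\gamma\hbar\partial}-1)\sum_a\ket{\sigma^aG}$, which is a derivative.
\end{proof}

\begin{theorem}\label{Th:rigid}
There are $\sigma$-invariant vectors $v_n\in\Pi$ of degree $n+1$, $n\geq1$, such that the automorphism
\[
U=\exp\big(\hbar\,(v_1)_{(0)}\big)\exp\big(\hbar^2(v_2)_{(0)}\big)\cdots
\]
of $\VV[[\hbar]]$ satisfies $Us_i^\pm\equiv\hat s_i^\pm$ for all $i$.
\end{theorem}
\begin{proof}
Suppose that $v_1,\dots,v_{n-1}$ have been found. Let $U'$ be the product of the corresponding factors, so that
\[
U'^{-1}\hat s_i^\pm\equiv s_i^\pm+\hbar^nx_i^\pm+O(\hbar^{n+1}).
\]
We may take $x_i^\pm$ to be $\sigma$-invariant and of degree $n+1$. Apply $U'^{-1}$ to the identity of Lemma~\ref{Lem:commute} and take the coefficient of $\hbar^n$. Since $x_{(0)}y\equiv-y_{(0)}x$, we get $D_j^+x_i^-\equiv D_i^-x_j^+$. By Proposition~\ref{Prop:exact}(b) there is a vector $v_n$ with
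\[
x_i^\pm\equiv-D_i^\pm v_n\equiv(v_n)_{(0)}s_i^\pm .
\]
The $D_i^\pm$ commute with $\sigma$, so we can average $v_n$ over the powers of $\sigma$. This completes the induction step.
\end{proof}

\subsection{Fields on Fock modules}

Define functions $g_{ab}$, for $0\le a,b<l$, by
\begin{equation}\label{eq:log}
\log(1-\zeta^{b-a}e^{-x})=\delta_{ab}\log x+g_{ab}(x)+\frac{\pi\ri}2\sgn(a-b)-\frac{\pi\ri(a-b)}l-\frac x2 .
\end{equation}
They are holomorphic near $x=0$, depend only on $a-b$ modulo $l$, and satisfy $g_{ab}(x)=g_{ba}(-x)$. Put
\[
\theta(A)=\exp\Big(\frac12\sum_{a,b}\big(A_a(\partial_x),A_b(-\partial_x)\big)g_{ab}(x)\Big|_{x=0}\Big).
\]

To a vector in one of the sectors $\Pi_P$, $\Pi_P^{\alpha_i,0}$, $\Pi_P^{0,\alpha_i}$ we assign a field between Fock modules by the generating formula
\begin{gather}
\cY(\ket A,z)=\theta(A)\chi(A)\,z^mE(A,z),\qquad m=(|\tilde\lambda|,\bar\varpi),\\
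\chi(A)=\exp\Big(\frac{2\pi\ri}l\sum_aa(\lambda_a,\bar\nu)+(|A^{(1)}|,\bar\varpi)\Big).\notag
\end{gather}
This field shifts $(\nu,\varpi)$ by $(|\lambda|,|\tilde\lambda|)$, and $(\bar\nu,\bar\varpi)$ is the mean of the initial and final values. In the last two sectors we use only the modules on which $\cS_i^+$, respectively $\cS_i^-$, is defined. This means that $m$ is the integer in \eqref{eq:scr}, and that $m=(|\lambda|,\bar\nu)$ modulo $l$.

Any normally ordered product of the $Y_i(\zeta^ae^{\hbar x}z)^{\pm1}$ equals $\cY(\ket A,z)$ times an invertible constant, where $A$ is the corresponding sum of the symbols $\pm\sigma^ae^{\hbar x\xi}\mathsf y_i$. The constant does not depend on $\varpi$, nor on $\nu$ within its class. So every element of $\cW_{q,t}(\g)$ has the form $\cY(v,z)$ with $v\in\Pi_P((\hbar))$.

\begin{lemma}\label{Lem:fields}
The map $\cY$ is injective on each of these sectors. If $v$ lies in $\Pi$, $\Pi^{\alpha_i,0}$ or $\Pi^{0,\alpha_i}$, and $v'\in\Pi_P$, then
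\begin{equation}\label{eq:comm}
\Big[\oint\cY(v,z)\frac{dz}{2\pi\ri z},\ \cY(v',w)\Big]=\sum_{a=0}^{l-1}\cY\big((\sigma^av)_{(0)}v',w\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi(z)=-\sum_{n\ne0}b_nz^{-n}/n$. The values of $\varphi$ and its derivatives at the points $\zeta^a$ are linearly independent linear forms in the $b_n$. Let $F$ be a polynomial in the creation modes. The normal symbol of $\cY(Fe^{\tilde\lambda},1)$ is a nonzero multiple of $\exp\sum_a(\tilde\lambda_a,\varphi(\zeta^a))$, times the corresponding polynomial in the derivatives of $\varphi$ plus terms of lower polynomial degree. This gives injectivity.

Take $v=\ket A$, $v'=\ket B$ and $z=e^xw$. The contraction of $E(A,z)$ and $E(B,w)$ is
\[
\exp\sum_{a,b}\big(A_a(\partial_x),B_b(-\partial_x)\big)\log(1-\zeta^{b-a}e^{-x}).
\]
Since $|\lambda'|=0$, the multiple of $\se$ in $\tilde\lambda$ drops out of the terms without derivatives. The remaining exponents $(\lambda_a,\lambda'_b)$ are integers. So the coefficients of the contraction are rational in $z/w$, with poles only at $0$, $\infty$ and the $\zeta^a$.

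Now substitute \eqref{eq:log}. The first and third terms give the scalar factor in \eqref{eq:OPE}. The second gives $\theta(e^{x\xi}A+B)/\theta(A)\theta(B)$. The last two replace the initial values of $\nu,\varpi$ in $\chi(B)$ by the mean values. Hence, near $x=0$,
\begin{equation}\label{eq:assoc}
\cY(v,e^xw)\,\cY(v',w)=\cY\big(Y(v,x)v',w\big).
\end{equation}
The same computation for the opposite order gives the same function, because $\epsilon(\lambda,\lambda')=(-1)^{(\lambda,\lambda')}\epsilon(\lambda',\lambda)$. So the left side of \eqref{eq:comm} is the sum of the residues at the points $z=\zeta^aw$.

Finally, we have $\theta(\sigma A)=\theta(A)$, $E(\sigma A,z)=E(A,\zeta z)$ and
\[
\chi(\sigma A)=\zeta^m(-1)^{(\lambda_{l-1},|\lambda|)}\chi(A).
\]
By \eqref{eq:sigma} this means that $\cY(v,\zeta z)=\cY(\sigma v,z)$. So each residue is computed by \eqref{eq:assoc}.
\end{proof}

The identities in this proof say that $\cF$ is a $\sigma$-twisted module over $\Pi$, and hence over $\cC$, written in the coordinate on the cylinder.

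\section{Deformed $W$-algebra and the coset}\label{sec:main}

Let $\widehat\cW_{q,t}(\g)$ be the space of all fields $\cY(v,z)$, $v\in\Pi_P((\hbar))$, which commute with the $\cS_i^\pm$. It is the $\hbar$-adically complete version of $\cW_{q,t}(\g)$, and it contains $\cW_{q,t}(\g)$. We can now state the main results.

\begin{theorem}\label{Th:main}
Let $\g$ be simply laced, $l\ge1$, and $\beta$ transcendental. With $v_n$ as in Theorem~\ref{Th:rigid}, define an operator on each Fock module by
\[
\cU=\exp(\hbar I_1)\exp(\hbar^2I_2)\cdots,\qquad I_n=\frac1l\oint\cY(v_n,z)\frac{dz}{2\pi\ri z}.
\]
Then
\begin{equation}
\widehat\cW_{q,t}(\g)=\big\{\,\cU\,\cY(c,z)\,\cU^{-1}\ :\ c\in\cC_P((\hbar))\,\big\}.
\end{equation}
In particular, the leading term of any field of $\cW_{q,t}(\g)$ is a field of $\cC_P$.
\end{theorem}

\begin{theorem}\label{Th:limit}
Assume in addition that $\g\ne E_8$. For every $c\in\cC_P$, some finite $\CC((\hbar))$-linear combination of fused products of the currents $T_\omega$ equals $\cY(c,z)+O(\hbar)$. Thus the limit of $\cW_{q,t}(\g)$ is exactly $\cC_P$, and $\cW_{q,t}(\g)$ is dense in $\widehat\cW_{q,t}(\g)$.
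\end{theorem}

The algebra $E_8$ has no minuscule weights. We do not prove the density statement for it.

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $l=2$. Then $\cC_P$ is the product of the $\mathcal N=1$ super-Virasoro algebra and a free fermion \cite{GKO}. The total central charge is $2-3(\beta-\beta^{-1})^2$. Theorem~\ref{Th:main} says that $\cU^{-1}T(z)\,\cU$ is expressed through these fields to all orders in $\hbar$. For $l=2$ the series $\rho$ is even in $\hbar$, so we can take $v_1=0$. This explains why no conjugation is needed in the first two orders, which were computed in \cite{BV}.
\end{example}

\begin{example}
Let $\g=\mathfrak{sl}_N$. Then $\cC$ is a conformal extension of
\[
\frac{\widehat{\mathfrak{sl}}(N)_k\oplus\widehat{\mathfrak{sl}}(N)_l}{\widehat{\mathfrak{sl}}(N)_{k+l}}\ \otimes\ \frac{\widehat{\mathfrak{sl}}(N)_1^{\oplus l}}{\widehat{\mathfrak{sl}}(N)_l}.
\]
By level-rank duality the second factor is the parafermion algebra of $\widehat{\mathfrak{sl}}(l)_N$. Up to Heisenberg algebras, these are the two constituents of the algebra $\mathcal A(N,l)$ of \cite{BBT}.
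\end{example}

\begin{corollary}
Let $\g\ne E_8$. A graded $\CC((\hbar))$-subspace $M\subset\cF_u[\hbar^{-1}]$ is stable under the modes of the currents $T_\omega$ if and only if $\cU^{-1}M$ is stable under the modes of the fields of $\cC_P$.
\end{corollary}
\begin{proof}
One direction follows from Theorem~\ref{Th:main}. Conversely, let $M$ be stable under the currents. After clearing denominators, a normalized product of currents acts between two graded components as a Laurent polynomial in the $z_i$, whose coefficients are finite sums of products of modes. So $M$ is stable under fused products. These span a dense subspace of $\widehat\cW_{q,t}(\g)$ by Theorem~\ref{Th:limit}, and the graded components of $M$ are closed.
\end{proof}

\subsection{Proof of Theorem \ref{Th:main}}

The field $\cY(\ket{\mathsf s_i^\pm},z)$ is an invertible constant multiple of $z^mE(\mathsf s_i^\pm,z)$. By \eqref{eq:comm}, the commutator $[\cS_i^\pm,\cY(v,w)]$ is therefore an invertible multiple of $\cY((\hat s_i^\pm)_{(0)}v,w)$. Since $\cY$ is injective, $\cY(v,z)$ lies in $\widehat\cW_{q,t}(\g)$ if and only if $v$ is annihilated by all $(\hat s_i^\pm)_{(0)}$.

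Zero modes of derivatives vanish. So Theorem~\ref{Th:rigid} gives $(\hat s_i^\pm)_{(0)}=UD_i^\pm U^{-1}$ on $\VV_P((\hbar))$. By Theorem~\ref{Th:bos}, the joint kernel of these operators in $\Pi_P((\hbar))$ is $U\cC_P((\hbar))$.

Since $v_n$ is $\sigma$-invariant, \eqref{eq:comm} gives $[I_n,\cY(v,w)]=\cY((v_n)_{(0)}v,w)$. Hence $\cU\,\cY(v,z)\,\cU^{-1}=\cY(Uv,z)$, and the theorem follows. \qed

\section{Limit of the currents}\label{sec:currents}

In this section we prove Theorem~\ref{Th:limit}. We first reduce it to a statement at $\beta=1$, which is then proved by invariant theory.

\subsection{Reduction to $\beta=1$}

By \eqref{eq:rule} and $C_{jj}(\spp)=\spp^{1/2}+\spp^{-1/2}$, the series $(\hat\mu(\xi),\hat\mu(-\xi))$ is the same for all $\mu\in W\omega$. Hence so is $\theta(\mathsf m_\mu)$. Therefore, up to a constant factor,
\[
T_\omega(\zeta^ae^{\hbar x}z)=\cY\Big(\sum_\mu\ket{\sigma^ae^{\hbar x\xi}\mathsf m_\mu},z\Big).
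\]
The computation giving \eqref{eq:assoc} also applies to two vectors of $\Pi_P$, with fractional exponents. Divide by the factor for the highest terms. Then the scalar in \eqref{eq:OPE} becomes a constant times a product of integer powers of the $x+c\hbar$. So a fused product is proportional to $\cY(\tau,z)$, where
\begin{equation}\label{eq:tau}
\tau=\sum_{\mu_1,\dots,\mu_n}c_{\mu_1,\dots,\mu_n}\,\hbar^{d_{\mu_1,\dots,\mu_n}}\,\Big|\sum_i\sigma^{a_i}e^{\hbar x_i\xi}\mathsf m_{\mu_i}\Big\rangle .
\end{equation}
Here the $c_{\mu_1,\dots,\mu_n}$ are rational functions of $\beta$ and the $x_i$, regular and nonzero at $\beta=1$. The integer $d_{\mu_1,\dots,\mu_n}$ differs by a constant from the degree of the lattice part of the coherent state. Thus the power of $\hbar$ in $\tau$ equals the degree, up to a constant.

Put $\hbar=1$ in \eqref{eq:tau}. We obtain a vector $\bar\tau$ in the degree completion of $\Pi_P$. The lowest degree component of a linear combination of such vectors is the leading term of a combination of the corresponding $\tau$. So it lies in $\cC_P$, by Theorem~\ref{Th:main}.

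It is therefore enough to show that, for every $d$, the truncations of the $\bar\tau$ to degrees at most $d$ span a space of dimension at least $\dim(L_P^\g)_{\le d}$. For rational $x_i$, the minors expressing this are rational functions of $\beta$ with algebraic coefficients. Since $\beta$ is transcendental, it suffices to prove it at $\beta=1$. The density statement in the theorem then follows by successive approximation.

\subsection{Bilocal fields}

From now on $\beta=1$ and $\hbar=1$. We have $\Pi_P\subset L_P$, $\mathsf m_\mu=\mu(\sigma e^\xi-1)$, and $\hat s_i^+=e_i$, $\hat s_i^-=f_i$. By continuity, the vectors $\bar\tau$ are $\g$-invariant.

We view $L_P$ as a part of $V_P^{\otimes l}$, where $V_P$ is the generalized vertex algebra of the lattice $P$ \cite{DL}. For minuscule $\omega$, the vectors $e^\mu\in V_P$ with $\mu\in W\omega$ span the representation $V_\omega$ of $\g$. A \emph{point} is a pair $X=(a,x)\in\ZZ/l\ZZ\times\CC$. For $v\in V_\omega$, let $\phi_v(X)$ be the vertex operator of $v$ at $x$, acting in the $a$-th tensor factor.

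For distinct points $X_1,\dots,X_n$ and $\sum_i\omega^{(i)}\in Q$, the formula
\[
\Phi_X(v_1\otimes\dots\otimes v_n)=\phi_{v_1}(X_1)\cdots\phi_{v_n}(X_n)\ket0
\]
defines a $\g$-equivariant map from $\bigotimes_iV_{\omega^{(i)}}$ to the completion of $L_P$. Its matrix elements are rational in the $x_i$, up to a common product of powers of their differences. It sends the weight basis to nonzero multiples of the distinct coherent states $\ket{\sum_i\mu_i\sigma^{a_i}e^{x_i\xi}}$. Hence it is injective.

The minuscule weights generate $P$, and their set is stable under negation. So the truncations of these coherent states span $(L_P)_{\le d}$. Projecting to invariants, we see that the truncations of the vectors $\Phi_X(\eta)$, with $\eta$ an invariant tensor, span $(L_P^\g)_{\le d}$.

Define the bilocal fields
\[
B_\omega(X,X')=\sum_v\phi_v(X)\phi_{v^*}(X'),
\]
where $v$ and $v^*$ run over dual bases of $V_\omega$ and $V_\omega^*$. Write $X^{+m}=(a+m,x+m)$. The vector $\bar\tau$ is the image under $\Phi$ of an invariant tensor in $\bigotimes_i(V_{\omega^{(i)}}\otimes V^*_{\omega^{(i)}})$ which has weight zero in each pair of factors. The generator $e_j$ acting in different pairs produces different weight components, so this tensor is invariant in each pair separately. Therefore
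\begin{equation}\label{eq:bilocal}
\bar\tau=\operatorname{const}\cdot B_{\omega^{(1)}}(X_1^{+1},X_1)\cdots B_{\omega^{(n)}}(X_n^{+1},X_n)\ket0,\qquad\operatorname{const}\neq0 .
\end{equation}

\begin{lemma}\label{Lem:generate}
Let $\g\neq E_8$. For $l=1$, the homogeneous components of the vectors $B_\omega(y,0)\ket0$ generate the vertex algebra $V_Q^\g$.
\end{lemma}
\begin{proof}
Such a vector is proportional to $\sum_{\mu\in W\omega}\ket{\mu(e^{y\xi}-1)}$. Its component of degree $n$ is a polynomial in the Heisenberg modes, with top term $\frac{y^n}{n!}\sum_\mu(\mu_{(-1)})^n$.

The power sums of the minuscule orbits generate $\CC[\h]^W$. For $A_r$ this is classical. For $D_r$ the vector representation gives the even power sums, and a half-spin representation gives the Pfaffian. For $E_6$ and $E_7$ see \cite{M}.

The basic invariants, of degrees $d_1,\dots,d_r$, are algebraically independent together with all their derivatives. So the character of the generated subalgebra is at least $\prod_i\prod_{n\ge d_i}(1-\mathfrak q^n)^{-1}$. By the Weyl denominator formula, this is the character of $V_Q^\g$.
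\end{proof}

\subsection{Proof of Theorem \ref{Th:limit}}

Let $\ell$ be a linear functional on $(L_P)_{\le d}$ which vanishes on all vectors \eqref{eq:bilocal}. We must show that it vanishes on $(L_P^\g)_{\le d}$.

First we show that $\ell$ vanishes on all products of bilocal fields applied to the vacuum. The leading term of $\phi_{v^*}(X')\phi_w(X'')$ as $X'\to X''$ is proportional to the pairing of $v^*$ and $w$. So the leading term of $B_\omega(X'^{+1},X')B_\omega(X^{+m},X)$ as $X'\to X^{+m}$ is proportional to $B_\omega(X^{+(m+1)},X)$. By induction, $\ell$ vanishes on products of the $B_{\omega^{(i)}}(X_i^{+m_i},X_i)$ for all $m_i\ge1$. For any choice of the tensor factors in which the endpoints lie, these configurations are Zariski dense. The claim follows by rationality.

Now fix points $X_1,\dots,X_n$ and minuscule weights with $\sum_i\omega^{(i)}\in Q$. Join each $X_i$ by a bilocal field to a point $(0,x_0+sx'_i)$, where $x_0$ and the distinct numbers $x_i'$ are generic. Insert any further bilocal fields with both endpoints of the form $(0,x_0+sx'')$. As $s\to0$, the leading term of the fields clustered at $x_0$ is their vacuum expectation value. We conclude that $\ell(\Phi_X(\eta))=0$ for every tensor $\eta\in\bigotimes_iV_{\omega^{(i)}}$ given by
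\[
\eta(\eta^*)=\langle0|\,B(x''_1,x''_2)\cdots B(x''_{2j-1},x''_{2j})\,\Phi_{x'}(\eta^*),\qquad\eta^*\in\bigotimes\nolimits_iV^*_{\omega^{(i)}} .
\]
The right side is computed in a single copy of $V_P$.

It remains to show that these tensors $\eta$ span all invariant tensors. Suppose that an invariant $\eta^*$ is orthogonal to all of them. Expand in the region where the $x''$ are much larger than the $x'$. By Lemma~\ref{Lem:generate}, each homogeneous component $w'\in V_Q^\g$ of $\Phi_{x'}(\eta^*)$ satisfies $\langle0|Y(w,x)w'=0$ for all $w\in V_Q^\g$. The invariant bilinear form of $V_Q$ is nondegenerate on $V_Q^\g$, so $w'=0$. Since $\Phi_{x'}$ is injective, $\eta^*=0$.

Thus $\ell$ vanishes on $\Phi_X(\eta)$ for all $X$ and all invariant $\eta$, and hence on $(L_P^\g)_{\le d}$. \qed

\begin{thebibliography}{SKAO}

\bibitem[ACL]{ACL} T.~Arakawa, T.~Creutzig, A.~Linshaw, \emph{$W$-algebras as coset vertex algebras}, Invent. Math. 218 (2019).

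\bibitem[AKOS]{AKOS} H.~Awata, H.~Kubo, S.~Odake, J.~Shiraishi, \emph{Quantum $W_N$ algebras and Macdonald polynomials}, Comm. Math. Phys. 179 (1996).

\bibitem[BBT]{BBT} A.~Belavin, M.~Bershtein, G.~Tarnopolsky, \emph{Bases in coset conformal field theory from AGT correspondence and Macdonald polynomials at the roots of unity}, arXiv:1211.2788.

\bibitem[BDM]{BDM} K.~Barron, C.~Dong, G.~Mason, \emph{Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. 227 (2002).

\bibitem[BF]{BF} V.~Belavin, B.~Feigin, \emph{Super Liouville conformal blocks from $\mathcal N=2$ $SU(2)$ quiver gauge theories}, arXiv:1105.5800.

\bibitem[BT]{BT} M.~Bershtein, A.~Tsymbaliuk, \emph{Homomorphisms between different quantum toroidal and affine Yangian algebras}, J. Pure Appl. Algebra 223 (2019).

\bibitem[BV]{BV} M.~Bershtein, A.~Vargulevich, \emph{NSR singular vectors from Uglov polynomials}, arXiv:2202.11810.

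\bibitem[DL]{DL} C.~Dong, J.~Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Birkh\"auser, 1993.

\bibitem[F]{F} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem[FF]{FF} B.~Feigin, E.~Frenkel, \emph{Quantum $W$-algebras and elliptic algebras}, Comm. Math. Phys. 178 (1996).

\bibitem[FM]{FM} E.~Frenkel, E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).

\bibitem[FR]{FR} E.~Frenkel, N.~Reshetikhin, \emph{Deformations of $W$-algebras associated to simple Lie algebras}, Comm. Math. Phys. 197 (1998).

\bibitem[GKO]{GKO} P.~Goddard, A.~Kent, D.~Olive, \emph{Unitary representations of the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. 103 (1986).

\bibitem[GTL]{GTL} S.~Gautam, V.~Toledano Laredo, \emph{Yangians and quantum loop algebras}, Selecta Math. 19 (2013).

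\bibitem[IOY1]{IOY1} H.~Itoyama, T.~Oota, R.~Yoshioka, \emph{2d-4d connection between $q$-Virasoro/$W$ block at root of unity limit and instanton partition function on ALE space}, arXiv:1308.2068.

\bibitem[IOY2]{IOY2} H.~Itoyama, T.~Oota, R.~Yoshioka, \emph{$q$-Virasoro/$W$ algebra at root of unity and parafermions}, arXiv:1408.4216.

\bibitem[KP]{KP} T.~Kimura, V.~Pestun, \emph{Quiver $W$-algebras}, Lett. Math. Phys. 108 (2018).

\bibitem[M]{M} M.~L.~Mehta, \emph{Basic sets of invariant polynomials for finite reflection groups}, Comm. Algebra 16 (1988).

\bibitem[NT]{NT} T.~Nishioka, Y.~Tachikawa, \emph{Central charges of para-Liouville and Toda theories from M5-branes}, Phys. Rev. D 84 (2011).

\bibitem[SKAO]{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata, S.~Odake, \emph{A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions}, Lett. Math. Phys. 38 (1996).

\end{thebibliography}
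\end{document}
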